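\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RdCov}{\mathrm{RdCov}}
\newcommand{\RJdCov}{\mathrm{RJdCov}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sD}{\mathscr D}
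\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\title[Optimal Rates for Rank Joint Distance Covariance]{Optimal Rates for the Null Distribution of Rank Joint Distance Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank joint distance covariance ($\RJdCov$) of Niu and Bhattacharya gives a distribution-free test of mutual independence for $r$ random vectors. Its null distribution is known to converge to a weighted sum of chi-squares, without a bound on the error. We show that the error is $O(1/n)$ for the Halton grids with which the statistic is defined, as well as for classical univariate ranks, and that this order cannot be improved. The bound holds jointly for the rank distance covariances of all the subsets of the variables, uniformly over convex sets, and with polynomial decay in the tails. For general grids with bounded second moments, the rate $1/n$ is attained when the chi-square weights are computed from the grids. The main tool is an analogue of the Bentkus--G\"otze theorem for quadratic forms in Hilbert space valued sums indexed by independent random permutations. It needs only a fourth moment and applies to other permutation tests as well.
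\end{abstract}

\maketitle

\section{Introduction}

Let $\bm X=(X_1,\ldots,X_r)$ have law $\mu$, where $X_i$ takes values in $\R^{d_i}$ and has an absolutely continuous law $\mu_i$. Based on $n$ independent copies of $\bm X$, one wishes to test
\begin{align}\label{eq:H0}
H_0:\mu=\mu_1\otimes\cdots\otimes\mu_r\qquad\text{versus}\qquad H_1:\mu\ne\mu_1\otimes\cdots\otimes\mu_r .
\end{align}
For $r=2$ a standard choice is the distance covariance of Sz\'ekely, Rizzo and Bakirov \cite{SRB}, which was extended to $r\geq3$ in \cite{BKS,CZ}. Deb and Sen \cite{DS} and Shi, Drton and Han \cite{SDH} made the distance covariance distribution-free by evaluating it at optimal transport ranks, and Niu and Bhattacharya \cite{NB} did so for every $r$. Their statistic $\RJdCov_n^2$ is a weighted sum of rank distance covariances $\RdCov_n^2(\bm X_S)$, one for each subset $S$ of at least two variables. Their main distributional result \cite[Section 3.1]{NB} is that under $H_0$ the quantities $n\RdCov_n^2(\bm X_S)$ converge jointly to independent weighted sums of chi-squares. The limit theorems in \cite{DS,NB,SDH} come without rates. So does the recent result of Edelmann \cite{Ed}, which justifies computing the chi-square weights of the ordinary distance covariance from the sample.

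Rates for related problems are well studied. For sums indexed by a random permutation, normal approximation holds at rate $n^{-1/2}$ \cite{Bo,BoG,CF}. There are analogous results for asymptotically normal doubly indexed statistics \cite{LSX,ZBCL}, but they do not cover chi-square limits. For quadratic forms in sums of \emph{independent} vectors, Bentkus and G\"otze \cite{BG97,BG99} obtained the optimal rate $1/n$ (see also \cite{GZ}). Gaunt and Reinert \cite{GR} obtained this rate, for smooth test functions, for chi-square statistics built from independent blocks. These results cannot be transferred to ranks through the H\'ajek representation in \cite{NB}, whose remainder is only known to be $o_P(1)$. To our knowledge, no bound of order $1/n$ has been available for the distribution function of the rank distance covariance, even when $r=2$.

In this paper we determine the rate of convergence in the theorem of Niu and Bhattacharya. The results are the following:
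\begin{itemize}
\item \emph{Rate for the asymptotic null distribution}: For Halton grids and for classical ranks, the joint law of the $n\RdCov_n^2(\bm X_S)$ is within $O(1/n)$ of its limit on all convex sets (Theorem \ref{thm:main}). No logarithm appears, although the usual discrepancy bound for Halton points is $O(n^{-1}\log^dn)$. In particular, the asymptotic test has size $\alpha+O(1/n)$.

\item \emph{General grids}: If the chi-square weights are computed from the grids, the error is $O(1/n)$ however slowly the grids converge, and for any reference distributions of infinite support, provided the second moments of the grids stay bounded (Theorem \ref{thm:grid}).

\item \emph{Optimality}: Neither rate can be improved. For $r\geq 3$, no law with independent coordinates approximates the joint law to a smaller order than $1/n$ (Theorem \ref{thm:lower}).

\item \emph{A combinatorial Bentkus--G\"otze theorem}: The upper bounds rest on a dimension-free inequality for quadratic forms in combinatorial sums (Theorem \ref{thm:comb}).
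\end{itemize}
Section \ref{sec:setup} defines the statistic, Section \ref{sec:rates} states the rates, and Section \ref{sec:comb} presents the combinatorial theorem. The proofs are in the appendices.

\section{Rank Joint Distance Covariance and Its Null Limit}\label{sec:setup}

\subsection{Notations}
We write $[n]=\{1,\ldots,n\}$, $\iota=\sqrt{-1}$, and $\cT=\{S\subseteq[r]:|S|\geq2\}$. For an operator $V$ on a Hilbert space, $\|V\|$, $\|V\|_{\HS}$ and $\|V\|_1$ are the operator, Hilbert--Schmidt and trace norms, and $s_1(V)\geq s_2(V)\geq\cdots$ are the singular values. The letters $c,C$ denote positive constants that may change from line to line. For random vectors $\bm Y,\bm Y'$ in $\R^m$ and $q\geq0$, let
$$\sD_q(\bm Y,\bm Y')=\sup_K\ (1+\dist(0,K))^q\,\big|\P(\bm Y\in K)-\P(\bm Y'\in K)\big|,$$
where $K$ ranges over the nonempty convex Borel sets. Thus $\sD_0$ is the usual convex distance.

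\subsection{The Statistic}
For a probability measure $\nu$ on $\R^d$ with finite first moment, set
$$u_\nu(x)=\int\|x-y\|\dd\nu(y),\qquad\tau_\nu=\int u_\nu\dd\nu,\qquad\cE_\nu(x,y)=u_\nu(x)+u_\nu(y)-\|x-y\|-\tau_\nu .$$
For each $i\in[r]$ fix a grid $h_{i,1},\ldots,h_{i,n}\in\R^{d_i}$, with empirical measure $\nu_{i,n}$. The rank map $\hat R_i$ matches the observations $X_i^{(1)},\ldots,X_i^{(n)}$ to the grid so that the sum of squared distances is minimal. Following \cite{NB}, define
$$\RdCov_n^2(\bm X_S)=\frac1{n^2}\sum_{j,j'\in[n]}\prod_{i\in S}\cE_{\nu_{i,n}}\big(\hat R_i(X_i^{(j)}),\hat R_i(X_i^{(j')})\big)$$
and $\RJdCov_n^2(\bm X;\bm C)=\sum_{S\in\cT}C_{|S|}\RdCov_n^2(\bm X_S)$, for non-negative weights $\bm C=(C_2,\ldots,C_r)$. Under $H_0$ we have $\hat R_i(X_i^{(j)})=h_{i,\pi_i(j)}$, where $\pi_1,\ldots,\pi_r$ are independent uniform permutations of $[n]$ (see \cite[Proposition 2.2]{DS}). The object of study is therefore $\bm T_n=(T_S)_{S\in\cT}$, where
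\begin{align}\label{eq:T}
T_S=n\RdCov_n^2(\bm X_S)=\frac1n\sum_{j,j'\in[n]}\prod_{i\in S}\cE_{\nu_{i,n}}\big(h_{i,\pi_i(j)},h_{i,\pi_i(j')}\big).
\end{align}

Two grids in the unit cube are of special interest. The \emph{classical grid} in dimension one is $\{1/n,2/n,\ldots,1\}$. The \emph{Halton grid} in $[0,1]^d$, the default in \cite{NB}, consists of $h_1,\ldots,h_n$, where the $i$-th coordinate of $h_a$ has $j$-th digit $\lfloor a/b_i^{j-1}\rfloor\bmod b_i$ in base $b_i$, and $b_i$ is the $i$-th prime. The star discrepancy of an $n$-point grid with empirical measure $\nu_n$ is
$$D^*(\nu_n)=\sup_{y\in[0,1]^d}\big|\nu_n([0,y])-y_1\cdots y_d\big|\geq\frac1{2n}.$$
It equals $1/n$ for the classical grid and is $O(n^{-1}\log^dn)$ for the Halton grid \cite{Ni}.

\subsection{Weighted Chi-Square Laws}
The Euclidean distance is of strict negative type (see \cite{Ly}). That is, there is a map $\phi$ from $\R^d$ to a separable Hilbert space with $\phi(0)=0$ and $\|\phi(x)-\phi(y)\|^2=2\|x-y\|$, and distinct points have affinely independent images. Put
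$$\phi_\nu=\phi-\int\phi\dd\nu,\qquad\Sigma_\nu=\int\phi_\nu\otimes\phi_\nu\dd\nu .$$
Then $\cE_\nu(x,y)=\langle\phi_\nu(x),\phi_\nu(y)\rangle$ and $\tr\Sigma_\nu=\tau_\nu$. If $\nu$ has infinite support, $\Sigma_\nu$ has infinite rank.

\begin{definition}
Given reference distributions $\nu_1,\ldots,\nu_r$, let $\bm Q=(Q_S)_{S\in\cT}$ and $\bm Q_n=(Q_{S,n})_{S\in\cT}$ be defined by
$$Q_S=\sum_{j\geq1}s_j\Big(\bigotimes_{i\in S}\Sigma_{\nu_i}\Big)Z_{S,j}^2,\qquad Q_{S,n}=\sum_{j\geq1}s_j\Big(\bigotimes_{i\in S}\Sigma_{\nu_{i,n}}\Big)Z_{S,j}^2,$$
where the $Z_{S,j}$ are independent standard normal variables.
\end{definition}

The weights of $Q_{S,n}$ are products of eigenvalues of the matrices $n^{-1}(\cE_{\nu_{i,n}}(h_{i,a},h_{i,b}))_{a,b}$, so they do not involve the data. In this notation the theorem of \cite{NB} says that $\bm T_n\to\bm Q$ in distribution whenever each $\nu_{i,n}$ converges weakly to $\nu_i=\mathrm{Unif}([0,1]^{d_i})$.

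\section{Rates of Convergence Under the Null}\label{sec:rates}

\subsection{The Asymptotic Null Distribution}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $\nu_i=\mathrm{Unif}([0,1]^{d_i})$ and let the $i$-th grid be any $n$ points of $[0,1]^{d_i}$. Set $\varepsilon_i(n)=1/n$ if this is the Halton grid, and $\varepsilon_i(n)=D^*(\nu_{i,n})$ otherwise. Then under $H_0$, for all $n\geq2$ and $q\geq0$,
$$\sD_q(\bm T_n,\bm Q)\leq C\max_{i\in[r]}\varepsilon_i(n),$$
where $C$ depends only on $r,d_1,\ldots,d_r$ and $q$. In particular, if every grid is a Halton grid or a classical grid, then $\sD_q(\bm T_n,\bm Q)\leq C/n$.
\end{theorem}

The proof is given in Appendix \ref{sec:mainpf}. Taking $K$ to be an orthant bounds the error in the joint distribution function. Taking $K$ to be a half-space gives the following.

\begin{corollary}
For Halton or classical grids, under $H_0$,
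$$\sup_{\bm C}\ \sup_{x\in\R}\Big|\P\big(n\RJdCov_n^2(\bm X;\bm C)\leq x\big)-\P\Big(\sum_{S\in\cT}C_{|S|}Q_S\leq x\Big)\Big|\leq\frac Cn .$$
Hence the test that uses the upper $\alpha$ quantile of the limit has size within $C/n$ of $\alpha$, uniformly in $\alpha\in(0,1)$ and $\bm C\neq0$.
\end{corollary}

\subsection{Approximating the Cut-off for General Grids}
For a grid of independent uniform points, Theorem \ref{thm:main} gives only $O_P(n^{-1/2})$. Replacing $\bm Q$ by $\bm Q_n$ removes this loss.

\begin{assumption}\label{as:grid}
For each $i\in[r]$, the measures $\nu_{i,n}$ converge weakly to a distribution $\nu_i$ with infinite support, and $\sup_n\int\|x\|^2\dd\nu_{i,n}(x)<\infty$.
\end{assumption}

\begin{theorem}\label{thm:grid}
Suppose Assumption \ref{as:grid} holds. Then under $H_0$, $\sD_0(\bm T_n,\bm Q_n)=O(1/n)$. If the grids are uniformly bounded, then $\sD_q(\bm T_n,\bm Q_n)=O(1/n)$ for every $q\geq0$.
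\end{theorem}

The proof is given in Appendix \ref{sec:gridpf}. The theorem covers all the grids allowed in the limit theorem of \cite{NB}, as well as Gaussian and spherical uniform references.

\begin{remark}
The proof uses only \eqref{eq:T}, so the data themselves can serve as the grids. Suppose each $X_i$ has infinite support and finite second moment. Then, almost surely, the permutation distribution of the ordinary joint distance covariance is within $O(1/n)$ of the weighted chi-square law built from the sample spectra. For $r=2$ this is the approximation studied in \cite{Ed}.
\end{remark}

\subsection{Lower Bounds}
The next result, proved in Appendix \ref{sec:lowerpf}, shows that these rates are optimal for all $r\geq 2$ and all dimensions.

\begin{theorem}\label{thm:lower}
Suppose Assumption \ref{as:grid} holds and the grids are uniformly bounded. Then under $H_0$ the following hold:
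\begin{itemize}
\item[(1)] $\liminf_{n\to\infty}n\,\sD_0(\bm T_n,\bm Q_n)>0$.
\item[(2)] If every grid is a Halton grid or a classical grid, then $\limsup_{n\to\infty}n\,\sD_0(\bm T_n,\bm Q)>0$.
\item[(3)] If $r\geq3$, then $\liminf_{n\to\infty}n\inf_{\bm Y}\sD_0(\bm T_n,\bm Y)>0$, where $\bm Y$ ranges over all random vectors with independent coordinates, including $\bm Q$ and $\bm Q_n$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (3) says that the asymptotic independence found in \cite{NB} holds with an error of order exactly $1/n$. When $r=2$, our lower bound for the fixed limit $\bm Q$ is proved only along a subsequence. Throughout, $r$ and the dimensions are fixed, and we make no attempt to compute the constants.
\end{remark}

\section{Quadratic Forms in Combinatorial Sums}\label{sec:comb}

Let $H$ be a real separable Hilbert space and $a:[n]^r\to H$. Let $\pi=(\pi_1,\ldots,\pi_r)$ be independent uniform permutations, write $\pi(j)=(\pi_1(j),\ldots,\pi_r(j))$, and put
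$$W=W(\pi)=\sum_{j=1}^na(\pi(j)),\qquad\xi=a(\pi(1)).$$
For $r=2$ this is Hoeffding's combinatorial sum. Given self-adjoint operators $A_1,\ldots,A_m$ on $H$, set $A_t=t_1A_1+\cdots+t_mA_m$ for $t\in\R^m$, and
$$\cQ(w)=\big(\langle A_1w,w\rangle,\ldots,\langle A_mw,w\rangle\big).$$
Let $G$ be a centered Gaussian vector in $H$ with covariance operator $\Sigma$, independent of $\pi$.

\begin{assumption}\label{as:comb}
We have $\E\xi=0$, $n\E\|\xi\|^2\leq1$ and $\tr\Sigma\leq1$. With $k=8m+5$ and some $\lambda>0$, every unit vector $u\in\R^m$ satisfies
$$\|A_u\|\leq1\quad\text{and}\quad s_k(\Sigma^{1/2}A_u\Sigma^{1/2})\geq\lambda .$$
\end{assumption}

\begin{theorem}\label{thm:comb}
Suppose Assumption \ref{as:comb} holds, and let $L=n\E\|\xi\|^4+\|\Cov W-\Sigma\|_1$. Then
$$\sD_0(\cQ(W),\cQ(G))\leq C(r,m,\lambda)\,L .$$
If also $\max_x\|a(x)\|\leq1$, then $\sD_q(\cQ(W),\cQ(G))\leq C(r,m,\lambda,q)\,L$ for every $q\geq0$.
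\end{theorem}

For example, take $m=1$, $A_1=I$ and $\Sigma=\Cov W$. The theorem then bounds the Kolmogorov distance between $\|W\|^2$ and $\|G\|^2$ by $Cn\E\|\xi\|^4$, where $C$ depends on $r$ and the thirteenth eigenvalue of $\Sigma$. We do not claim that thirteen is minimal.

The proof, given in Appendix \ref{sec:combpf}, has three steps:
\begin{itemize}
\item For smooth even test functions we prove an $O(L)$ bound by Stein's method. Local resampling of the permutations produces a structure like that of \cite{BKR}, and the third-order term cancels by symmetry, as in \cite{GR}.

\item We condition on $\pi$ up to a family of disjoint transpositions. This turns $W$ into a sum with independent random signs.

\item At high frequencies we use G\"otze's symmetrization \cite{Go}, together with the multiplicative inequality and the level set argument of Bentkus and G\"otze \cite{BG97,BG99}. These ideas are theirs. We prove the versions needed here, which allow non-identical summands and several quadratic forms.
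\end{itemize}

\appendix

\section{Proof of Theorem \ref{thm:comb}}\label{sec:combpf}

In this appendix constants may depend on $r,m,\lambda$ and $q$. The letter $\omega$ denotes an exponent that can be taken arbitrarily large, at the cost of the constants.

\subsection{Local Resampling}

\begin{lemma}\label{lm:resample}
Let $\Lambda\subseteq[n]$. There are random permutations $\sigma=(\sigma_1,\ldots,\sigma_r)$, independent of $\pi$, and a set $\Lambda'\supseteq\Lambda$ determined by $\sigma$, with the following properties. We have $|\Lambda'|\leq(r+1)|\Lambda|$, each $\sigma_i$ is the identity outside $\Lambda'$, and $\pi\sigma=(\pi_i\circ\sigma_i)_{i\in[r]}$ has the law of $\pi$ and is independent of $\pi|_\Lambda$.
\end{lemma}

\begin{proof}
Take independent uniform injections $\gamma_i:\Lambda\to[n]$. By a fixed rule, choose a permutation $\sigma_i$ supported on $\Lambda\cup\gamma_i(\Lambda)$ such that $\sigma_i\circ\gamma_i$ is the identity on $\Lambda$. Let $\Lambda'=\Lambda\cup\bigcup_i\gamma_i(\Lambda)$. Then $\pi\sigma$ is uniform and independent of $(\gamma_i)$. Given $\pi\sigma$, the maps $\pi_i|_\Lambda=(\pi_i\circ\sigma_i)\circ\gamma_i$ are therefore independent uniform injections.
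\end{proof}

\begin{lemma}\label{lm:moment}
Let $\Lambda_1,\ldots,\Lambda_N\subseteq[n]$ be disjoint intervals of length $p$. Let $\eta_j=F(\pi|_{\Lambda_j})$ for a single Hilbert space valued function $F$ with $\|F\|\leq1$ and $N\E\|\eta_1\|^2\leq1$. Then, for every positive integer $\omega$,
$$\E\Big\|\sum_{j=1}^N(\eta_j-\E\eta_j)\Big\|^{2\omega}\leq C(r,p,\omega).$$
\end{lemma}

\begin{proof}
Center $F$, so that now $\|F\|\leq 2$, and let $Y=\sum_j\eta_j$. Resampling $\Lambda_1$ by Lemma \ref{lm:resample} gives a copy $Y_1$ of $Y$ that is independent of $\eta_1$. Only boundedly many summands change, and given $\sigma$ each of them has the law of $\eta_1$. So $\|Y-Y_1\|\leq C$ and $\E\|Y-Y_1\|^2\leq C\E\|\eta_1\|^2$.

Given $\sigma$, now resample the union of $\Lambda_1'$ and the intervals that meet it. This gives a copy $Y_2$ of $Y$, independent of $(\eta_1,Y-Y_1)$, with $\|Y-Y_2\|\leq C$. With $\Psi(y)=\|y\|^{2\omega-2}y$, exchangeability yields
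$$\E\|Y\|^{2\omega}=N\E\langle\eta_1,\Psi(Y)-\Psi(Y_1)\rangle\leq CN\,\E\big[\|\eta_1\|\|Y-Y_1\|\big]\,\E(1+\|Y_2\|)^{2\omega-2}.$$
The right side is at most $C\E(1+\|Y\|)^{2\omega-2}$, and the lemma follows by induction on $\omega$.
\end{proof}

We iterate the resampling for $W$. Let $\Lambda_1=\{1\}$ and $W_0=W$. For $l=1,2,3$, given $\sigma^{(1)},\ldots,\sigma^{(l-1)}$, apply Lemma \ref{lm:resample} to $\Lambda_l$ to obtain $\sigma^{(l)}$ and $\Lambda_{l+1}=\Lambda_l'$. Put
$$W_l=W(\pi\sigma^{(l)}),\qquad\Delta_l=W_{l-1}-W_l,$$
and let $\mathcal G_l$ be the sigma-field generated by $\sigma^{(1)},\ldots,\sigma^{(l-1)}$ and $\pi|_{\Lambda_l}$. This construction has three properties:
\begin{itemize}
\item $W_l$ has the law of $W$ and is independent of $\mathcal G_l$.
\item $\xi,\Delta_1,\ldots,\Delta_{l-1}$ are $\mathcal G_l$-measurable, for $l\leq 4$.
\item $\Delta_l$ is a sum of boundedly many terms $\pm a(x)$, where each $x$ is uniform on $[n]^r$ given $\sigma^{(1)},\sigma^{(2)},\sigma^{(3)}$. In particular $\E\|\Delta_l\|^p\leq C\E\|\xi\|^p$ for $1\leq p\leq4$.
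\end{itemize}
Whether or not $\xi$ is centered, exchangeability and the first property give
\begin{align}\label{eq:cov}
\Cov W=n\E[\xi\otimes W]-n\E[\xi\otimes W_1]=n\E[\xi\otimes\Delta_1].
\end{align}

We now make two reductions. First, we may assume that $L$ is below any given positive constant. Otherwise the first assertion of the theorem is trivial, and the second follows from Lemma \ref{lm:moment}, the bound $|\cQ(w)|\leq\|w\|^2$, and Markov's inequality. Since $\lambda\leq\tr\Sigma\leq C\sqrt{nL}+L$ by \eqref{eq:cov}, it follows that $n$ is large.

Second, replace $a$ by $\bar a=a\bm 1\{\|a\|\leq1\}$. This alters $W$ with probability at most $L$, and shifts its mean by at most $L$. Because
$$\|a(x)\otimes a(x')-\bar a(x)\otimes\bar a(x')\|_1\leq\|a(x)\|^4+\|a(x')\|^4,$$
\eqref{eq:cov} shows that the covariance changes by $O(L)$ in trace norm. So it is enough to prove the bound on $\sD_q$ when
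\begin{align}\label{eq:reduced}
\max\|a\|\leq1,\quad n\E\|\xi\|^2\leq1,\quad n\E\|\xi\|^4\leq L,\quad\|\E W\|\leq L,\quad\|\Cov W-\Sigma\|_1\leq CL .
\end{align}
We assume \eqref{eq:reduced} from now on. In particular $n\E\|\xi\|^3\leq\sqrt L$, and $\|\Delta_1\|+\|\Delta_2\|+\|\Delta_3\|\leq C_1$ for a constant $C_1$.

\subsection{Smooth Even Test Functions}
Consider vectors and sets of the form
\begin{align}\label{eq:Z}
Z=\beta W+\sqrt{1-\beta^2}\,G+y,\qquad\beta\in[0,1],\quad\|y\|\leq C_1,\quad\Lambda\subseteq[n],\quad|\Lambda|\leq(r+1)^3 .
\end{align}
For a smooth $f:H\to\mathbb C$ whose derivatives grow polynomially, define
$$\|f\|_{[p]}=\sup\Big|\E\big[D^jf(Z)[e_1,\ldots,e_j]\ \big|\ \pi|_\Lambda\big]\Big| .$$
The supremum is over $1\leq j\leq p$, unit vectors $e_1,\ldots,e_j$, all choices in \eqref{eq:Z}, and all values of $\pi|_\Lambda$. Keeping the expectation inside the absolute value will let us use the oscillation of $f$.

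\begin{proposition}\label{ppn:stein}
If $f$ is even, then $|\E f(W)-\E f(G)|\leq CL\|f\|_{[6]}$.
\end{proposition}

\begin{proof}
At first let $f$ be arbitrary. For $\alpha\in[0,\pi/2]$ put $\beta=\cos\alpha$ and $Z_\alpha=\beta W+G\sin\alpha$. Let $\Phi_j(w)=\E D^jf(\beta w+G\sin\alpha)$ and $\bar\Phi_j=\E\Phi_j(W)$. Gaussian integration by parts gives
\begin{align}\label{eq:interp}
\frac{\mathrm d}{\mathrm d\alpha}\E f(Z_\alpha)=-I(\alpha)\sin\alpha,\qquad I(\alpha)=n\E\Phi_1(W)[\xi]-\beta\,\E\bar\Phi_2[G,G].
\end{align}
Expand $\Phi_1$ around $W_1$, then $\Phi_2(W_1)$ around $W_2$, and finally evaluate the third derivatives at $W_3$. This gives
$$\Phi_1(W)[\xi]=\Phi_1(W_1)[\xi]+\beta\Phi_2(W_2)[\xi,\Delta_1]+\beta^2\Phi_3(W_3)\big[\xi,\Delta_1,\tfrac12\Delta_1+\Delta_2\big]+\mathcal R .$$
The remainder $\mathcal R$ is a bounded combination of averages of terms $\Phi_4(W+y)[\xi,\Delta_{l_1},\Delta_{l_2},\Delta_{l_3}]$, where $y$ is $\mathcal G_4$-measurable and $\|y\|\leq C_1$. Conditioning on $\mathcal G_4$ and using H\"older's inequality, $n|\E\mathcal R|\leq CL\|f\|_{[4]}$.

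In each of the three main terms, $W_l$ is independent of the arguments. After multiplying by $n$, the first has mean $\bar\Phi_1[\E W]=O(L\|f\|_{[1]})$. By \eqref{eq:cov} and \eqref{eq:reduced}, the second has mean $\beta\E\bar\Phi_2[G,G]+O(L\|f\|_{[2]})$. Hence
\begin{align}\label{eq:second}
|I(\alpha)|\leq C\sqrt L\sup_{\|e_j\|=1}|\bar\Phi_3[e_1,e_2,e_3]|+CL\|f\|_{[4]} .
\end{align}
Stopping the same expansion one order earlier gives $|I(\alpha)|\leq C\sqrt L\|f\|_{[3]}$. Integrating \eqref{eq:interp} from $\alpha$ to $\pi/2$, we get
\begin{align}\label{eq:first}
|\E f(Z_\alpha)-\E f(G)|\leq C\sqrt L\|f\|_{[3]} .
\end{align}

Now let $f$ be even. Then $f_1=D^3f(\cdot)[e_1,e_2,e_3]$ is odd, so $\E f_1(G)=0$. Applying \eqref{eq:first} to $f_1$ gives $|\bar\Phi_3[e_1,e_2,e_3]|\leq C\sqrt L\|f\|_{[6]}$. Insert this in \eqref{eq:second} and integrate \eqref{eq:interp}.
\end{proof}

\subsection{Quadratic Forms in Random Signs}
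For a finite family $(v_j)$ in $H$, write $V=\sum_jv_j\otimes v_j$, and let $V_I$ be the same sum over $j\in I$. Call the family \emph{$(\theta,c_0)$-admissible} if
$$\max_j\|v_j\|^2\leq\theta,\qquad\tr V\leq1/c_0,\qquad s_k(V^{1/2}A_uV^{1/2})\geq c_0\ \text{ for all unit }u .$$
We use three facts about this condition.
\begin{itemize}
\item[(F1)] If $V'\succeq cV\succeq0$, then $s_k(V'^{1/2}A_uV'^{1/2})\geq c\,s_k(V^{1/2}A_uV^{1/2})$. Indeed, $(cV)^{1/2}=BV'^{1/2}$ for a contraction $B$.

\item[(F2)] On bounded sets of positive operators, $s_k(V_1^{1/2}A_uV_2^{1/2})$ is uniformly continuous in $(V_1,V_2)$ for the operator norm, uniformly in $u$. This follows from $\|V^{1/2}-V'^{1/2}\|\leq\|V-V'\|^{1/2}$.

\item[(F3)] Let the family be admissible, with $\theta\leq 1$, and let $I$ contain each index independently with probability $p_0$. Then $\P(\|V_I-p_0V\|>\eta)=O(\theta^\omega)$ for every fixed $\eta>0$. This is Rosenthal's inequality in the Hilbert--Schmidt norm, since $\sum_j\|v_j\|^4\leq\theta/c_0$.
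\end{itemize}
By (F2) and (F3), if $\theta$ is small then an admissible family can be split into any fixed number of admissible families, with a smaller constant $c_0$. Set
$$\cM(t)=|t|^{-1}+\theta|t|\geq2\sqrt\theta,\qquad\kappa=4m+\tfrac94 .$$

\begin{lemma}\label{lm:signs}
Let $(v_j)$ be $(\theta,c_0)$-admissible with $\theta\leq1$, and let $Y=\sum_j\epsilon_jv_j$ with independent uniform signs $\epsilon_j$. Fix $y,z\in H$ and put $\varphi(t)=\E e^{\iota\langle t,\cQ(y+Y)\rangle}$. Then, with $C$ depending only on $m$ and $c_0$,
\begin{itemize}
\item[(a)] $|\E\exp(\iota\langle A_tY,Y\rangle+\iota\langle z,Y\rangle)|\leq C\cM(t)^\kappa$;
\item[(b)] $|\varphi(t)\varphi(t')|\leq C\cM(t-t')^\kappa$;
\item[(c)] $\int_\Omega|\varphi(t)|\,|t|^{-1}\dd t\leq C\theta$, where $\Omega=\{t\in\R^m:\theta^{-1/2}\leq|t|\leq\theta^{-1}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Denote the expectation by $\psi$. We may assume that $\cM=\cM(t)$ is small, and hence that $\theta$ is small. Let $u=t/|t|$. By (F2) and (F3), the indices can be split into sets $I$ and $J$ such that $B=V_J^{1/2}A_u$ satisfies $s_k(BV_I^{1/2})\geq c_0/4$. Note that $\|B\|\leq c_0^{-1/2}$. Put
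$$R=\cM^{-1/(4k)},\qquad p=\min\big\{1,(4R|t|\sqrt\theta)^{-2}\big\},\qquad s=\min\big\{|t|,\sqrt{c_0}/(R\sqrt\theta)\big\}.$$

For $I'\subseteq I$, apply the Cauchy--Schwarz inequality in the signs outside $I'$. This introduces an independent copy of the signs in $I'$, and the difference of the two phases is affine in the signs in $J$. Integrate those signs out, and then average over a set $I'$ that contains each element of $I$ independently with probability $p$. We obtain
$$|\psi|^2\leq\E\prod_{j\in J}\big|\cos(4\langle A_tU,v_j\rangle)\big|,\qquad U=\sum_{j\in I}\zeta_jv_j,$$
where the $\zeta_j$ are independent, equal to $\pm1$ with probability $p/4$ each, and zero otherwise.

We have $\theta/p\leq\max\{\theta,16R^2\cM^2\}\leq1$. So $U/\sqrt p$ has centered summands of norm at most one and bounded total variance, and Rosenthal's inequality gives $\P(\|U\|>R\sqrt p)\leq CR^{-\omega}$. When $\|U\|\leq R\sqrt p$, every argument $x$ of the cosine has $|x|\leq1$, so that $|\cos x|\leq e^{-x^2/2}$. Therefore
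$$|\psi|^2\leq CR^{-\omega}+\E\exp(-8|t|^2\|BU\|^2).$$

Let $g$ be a standard Gaussian vector in the span of $k$ leading eigenvectors of $BV_IB^*$. Since $s\leq|t|$, the last expectation is at most
$$\E e^{\iota s\langle g,BU\rangle}=\E\prod_{j\in I}\Big(1-\frac p2\big(1-\cos(s\langle g,Bv_j\rangle)\big)\Big).$$
The factors lie in $[0,1]$. If $\|g\|\leq R$, the arguments of the cosine are again in $[-1,1]$, and the product is at most $\exp(-\frac16ps^2\langle g,BV_IB^*g\rangle)\leq\exp(-cps^2\|g\|^2)$. Hence $|\psi|^2\leq CR^{-\omega}+C(s\sqrt p)^{-k}$. Finally,
$$(s\sqrt p)^{-1}\leq C\big(|t|^{-1}+R\sqrt\theta\big)\big(1+R|t|\sqrt\theta\big)\leq CR^2\cM .$$
So $|\psi|^2\leq C\cM^{k-1/2}=C\cM^{2\kappa}$.

(b) Write $\varphi(t)\overline{\varphi(t')}$ as an expectation over two independent sign sequences $\epsilon,\epsilon'$, and let $I=\{j:\epsilon_j=\epsilon_j'\}$. The two sums are $Y_++Y_-$ and $Y_+-Y_-$, where $Y_+=\sum_{j\in I}\epsilon_jv_j$. Given $I$ and the signs outside $I$, the signs in $I$ are independent and uniform, and the phase is $\langle A_{t-t'}Y_+,Y_+\rangle$ plus an affine function of $Y_+$. By (F2) and (F3), the family $(v_j)_{j\in I}$ is $(\theta,c_0/4)$-admissible outside an event of probability $O(\theta^\kappa)$. Now apply (a), and use $\theta\leq\cM(t-t')$.

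(c) For $\delta\in(0,1)$ let $\mathcal B_\delta=\{t:|\varphi(t)|>\delta\}$, which contains $0$. By (b) there is $\rho=C\delta^{-2/\kappa}\geq1$ such that any $t,t'\in\mathcal B_\delta$ satisfy
\begin{align}\label{eq:gap}
|t-t'|\leq\rho\qquad\text{or}\qquad|t-t'|\geq(\rho\theta)^{-1}.
\end{align}
We claim that
\begin{align}\label{eq:level}
\int_{\mathcal B_\delta\cap\Omega}|t|^{-1}\dd t\leq C\rho^{2m+1}\theta .
\end{align}
If $\rho\geq\theta^{-1/2}$, this follows from $\int_\Omega|t|^{-1}\dd t\leq C\theta^{1/2-m}$. Otherwise, \eqref{eq:gap} with $t'=0$ shows that $|t|^{-1}\leq\rho\theta$ on $\mathcal B_\delta\cap\Omega$. Cover $\Omega$ by $O(\rho^m)$ sets of diameter less than $(\rho\theta)^{-1}$. By \eqref{eq:gap}, each of them meets $\mathcal B_\delta$ in a set of diameter at most $\rho$. So $\mathcal B_\delta\cap\Omega$ has volume $O(\rho^{2m})$, which proves \eqref{eq:level}. Integrating \eqref{eq:level} over $\delta\in(0,1)$ gives (c), because $\kappa>4m+2$.
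\end{proof}

\subsection{Random Signs Inside the Permutations}
From now on $\theta=ML$, where $M\geq1$ is a constant chosen in the next proof.

\begin{lemma}\label{lm:decay}
Fix $D\geq1$. Let $P(w)=F(w,\ldots,w)$, where $F$ is a multilinear form of norm at most one and degree at most $D$. If $L$ is small enough, then the following hold, with constants that also depend on $D$:
\begin{itemize}
\item[(a)] For $Z$ and $\Lambda$ as in \eqref{eq:Z} and $|t|\leq\theta^{-1/2}$,
$$\Big|\E\big[P(Z)e^{\iota\langle t,\cQ(Z)\rangle}\ \big|\ \pi|_\Lambda\big]\Big|\leq C(1+|t|)^{-\kappa}.$$
For $Z=G$ this holds for all $t$.
\item[(b)] For $Z=W$ and for $Z=G$, we have $\int_\Omega|\E[P(Z)e^{\iota\langle t,\cQ(Z)\rangle}]|\,|t|^{-1}\dd t\leq CL$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: an admissible family.} For $j\leq N=r\lfloor n/(2r)\rfloor$, let $\varsigma_j$ exchange $\pi_i(2j-1)$ and $\pi_i(2j)$ for the one index $i\equiv j\pmod r$. Put $v_j=\frac12(W(\pi)-W(\varsigma_j\pi))$. This vector depends only on $\pi(2j-1)$ and $\pi(2j)$, changes sign under $\varsigma_j$, and satisfies $\E\|v_j\|^p\leq2^p\E\|\xi\|^p$ for $p\geq 1$.

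The random transposition walk has spectral gap $2/(n-1)$ \cite{DiS}. That is, for a real function $f$ of one uniform permutation, $\Var f(\pi_1)\leq\frac{n-1}4\E(f(\pi_1)-f(\pi_1\circ\varsigma))^2$, where $\varsigma$ is a uniform transposition. Combining this with the Efron--Stein inequality over $\pi_1,\ldots,\pi_r$ gives $\Cov W\preceq(n-1)\sum_{j=1}^r\E[v_j\otimes v_j]$. Hence
$$V^*:=\sum_{j\leq N}\E[v_j\otimes v_j]\succeq\frac1{4r}\Cov W,\qquad\tr V^*\leq2 .$$
Let $V$ be the sum of $v_j\otimes v_j$ over those $j$ with $\|v_j\|^2\leq\theta$. Then $\|\E V-V^*\|\leq\sum_j\E\|v_j\|^4/\theta\leq8/M$. By (F1), (F2) and \eqref{eq:reduced}, we can choose $M$ large, and then $L$ small, so that
$$s_k\big((\E V)^{1/2}A_u(\E V)^{1/2}\big)\geq\lambda/(8r)\quad\text{for all unit }u.$$
Lemma \ref{lm:moment}, with intervals of length $2r$, shows that
$$\E\big(\|V-\E V\|_{\HS}+|\tr V-\E\tr V|\big)^{2\omega}\leq C\theta^\omega .$$

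Let $\mathcal J$ be the set of $j\leq N$ with $\|v_j\|^2\leq\theta$ and $\{2j-1,2j\}\cap\Lambda=\emptyset$. Restricting the sum defining $V$ to $\mathcal J$ changes it by $O(\theta)$ in trace norm. Passing from $\pi$ to the copy $\pi\sigma$ of Lemma \ref{lm:resample}, which is independent of $\pi|_\Lambda$, changes $V$ by $O(\theta)$ in trace norm and $W$ by $O(1)$. Consequently, given $\pi|_\Lambda$, each moment of $\|W\|$ is bounded, and $(v_j)_{j\in\mathcal J}$ is $(\theta,c_0)$-admissible, for a constant $c_0$, outside an event of conditional probability $O(\theta^\omega)$.

\emph{Step 2: the case $\beta^2\geq1/2$.} The maps $\varsigma_j$ commute and leave $\mathcal J$ unchanged. Let $\mathcal F$ be generated by the orbit of $\pi$ under $\{\varsigma_j:j\in\mathcal J\}$, which determines $\pi|_\Lambda$. Given $\mathcal F$, $\pi$ is uniform on its orbit. Evaluating the $v_j$ at a fixed representative of the orbit, we get
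$$W=\E[W|\mathcal F]+\sum_{j\in\mathcal J}\epsilon_jv_j$$
with conditionally independent uniform signs. By the Cauchy--Schwarz inequality, the event that the family is not admissible contributes $O(\theta^{\omega/2})$ to the expectations in (a) and (b). This is negligible in both for large $\omega$.

Off that event, split the family $\mathcal F$-measurably into $D+1$ admissible families, with signed sums $Y_0,\ldots,Y_D$. Then $Z=Z^\circ+\beta(Y_0+\cdots+Y_D)$, where $Z^\circ$ is a function of $\mathcal F$ and $G$. The vector $Z^\circ$ has bounded moments by Jensen's inequality, and the $Y_l$ have bounded moments because $\tr V\leq1/c_0$. Expand $P(Z)$ by multilinearity. Each term omits some $Y_l$. Condition on everything except the signs in that $Y_l$, and apply Lemma \ref{lm:signs}(a) at the point $\beta^2t$. Since $\cM(\beta^2t)\leq3/|t|$ for $|t|\leq\theta^{-1/2}$, this proves (a). For $Z=W$, the same conditioning with Lemma \ref{lm:signs}(c) and Fubini's theorem proves (b), as that bound is uniform in the shift.

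\emph{Step 3: the case $\beta^2<1/2$.} Write $\sqrt{1-\beta^2}\,G$ as $\gamma(G_0+\cdots+G_D)$, with independent copies $G_l$ of $G$ and $\gamma^2=(1-\beta^2)/(D+1)$. Expand $P(Z)$ as before. Diagonalizing $\Sigma^{1/2}A_t\Sigma^{1/2}$ shows that, for all $z$ and $t$,
$$\big|\E e^{\iota\gamma^2\langle A_tG,G\rangle+\iota\langle z,G\rangle}\big|\leq\prod_j\big(1+4\gamma^4s_j(\Sigma^{1/2}A_t\Sigma^{1/2})^2\big)^{-1/4}\leq C(1+|t|)^{-k/2}.$$
This proves (a) for all $t$. Part (b) for $Z=G$ follows because $\kappa+1-m\geq2$.
\end{proof}

\subsection{Completing the Proof}
Let $\varpi(x)=(1+|x|^2)^{q'}$, where $q'$ is an integer with $2q'>m+q$. Let $\chi$ be the signed measure with density $\varpi$ with respect to the difference of the laws of $\cQ(W)$ and $\cQ(G)$. Its Fourier transform is
$$\hat\chi(t)=\E f_t(W)-\E f_t(G),\qquad f_t(w)=\varpi(\cQ(w))e^{\iota\langle t,\cQ(w)\rangle}.$$
The function $f_t$ is even. Each of its directional derivatives of order at most six is $e^{\iota\langle t,\cQ(w)\rangle}$ times a sum of multilinear forms in $w$, of degree at most $4q'+6$ and norm $O((1+|t|)^6)$. So Proposition \ref{ppn:stein} and Lemma \ref{lm:decay}(a) give $|\hat\chi(t)|\leq CL(1+|t|)^{6-\kappa}$ for $|t|\leq\theta^{-1/2}$. Since $\kappa>m+5$, this and Lemma \ref{lm:decay}(b) yield
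\begin{align}\label{eq:fourier}
\int_{|t|\leq1/\theta}\frac{|\hat\chi(t)|}{1+|t|}\dd t\leq CL .
\end{align}
By Lemma \ref{lm:decay}(a), $\E f_t(G)$ is integrable in $t$. Hence the negative part of $\chi$ has a bounded density.

The rest is a smoothing argument of the usual kind (compare \cite{BR}). Let $\delta$ be the supremum of $|\chi(K)|$ over convex sets $K$ of diameter at most $\sqrt m$. Let $\zeta$ be a random vector whose characteristic function is supported in the unit ball. Given a small $\eta$, fix $R$ with $\P(|\zeta|>R)\leq\eta$, and assume $R\theta\leq1$. For $K$ as above, let $K^+$ be its closed $R\theta$-neighborhood, and let $K^-$ be the set of points at distance more than $R\theta$ from its complement. Both sets are convex.

If $|y|\leq R\theta$, then $K^--y\subseteq K\subseteq K^+-y$, and the volumes of these sets differ by $O(\theta)$. Therefore
$$\chi(K^--y)-C\theta\leq\chi(K)\leq\chi(K^+-y)+C\theta .$$
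For arbitrary $y$, cutting along unit cubes gives $|\chi(K^\pm-y)|\leq C_m\delta$, with $C_m$ depending only on $m$. Averaging over $y=\theta\zeta$,
$$(1-\eta)\delta\leq\sup_{K,\pm}\big|\E\chi(K^\pm-\theta\zeta)\big|+C\theta+\eta C_m\delta .$$
The indicator of a convex set of bounded diameter has Fourier transform $O((1+|t|)^{-1})$, as one sees by integrating along lines parallel to $t$. So the supremum is $O(L)$, by Fourier inversion and \eqref{eq:fourier}. Taking $\eta=1/(2+2C_m)$ gives $\delta\leq CL$.

Finally, let $K$ be any convex set and $\square$ a half-open unit lattice cube. The sets $\{1/\varpi>s\}$ are balls, so integrating over $s$ gives $|\int_{K\cap\square}\varpi^{-1}\dd\chi|\leq\delta\sup_\square\varpi^{-1}$. Summing over the cubes that meet $K$,
$$\big|\P(\cQ(W)\in K)-\P(\cQ(G)\in K)\big|\leq CL(1+\dist(0,K))^{-q}.$$
This completes the proof of Theorem \ref{thm:comb}. \hfill$\Box$

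\section{Proof of Theorem \ref{thm:grid}}\label{sec:gridpf}

Let $H_i$ be the target space of $\phi$ in dimension $d_i$, and set $\psi_i(j)=\phi_{\nu_{i,n}}(h_{i,j})$. Take $m=|\cT|$ and
$$H=\bigoplus_{S\in\cT}\bigotimes_{i\in S}H_i,\qquad a(x)=\frac1{\sqrt n}\bigoplus_{S\in\cT}\bigotimes_{i\in S}\psi_i(x_i),\qquad\Sigma=\bigoplus_{S\in\cT}\Sigma_S,\quad \Sigma_S=\bigotimes_{i\in S}\Sigma_{\nu_{i,n}} .$$
Let $A_S$ be the projection onto the summand $S$. Then $\cQ(W)=\bm T_n$ by \eqref{eq:T}, and $\cQ(G)$ has the law of $\bm Q_n$.

Since $\sum_j\psi_i(j)=0$, we have $\E\xi=0$ and $\E[\psi_i(\pi_i(1))\otimes\psi_i(\pi_i(2))]=-\Sigma_{\nu_{i,n}}/(n-1)$. Different summands are uncorrelated, because some permutation enters only one of them. Hence
\begin{align}\label{eq:covW}
\Cov W=\bigoplus_{S\in\cT}\Big(1+\frac{(-1)^{|S|}}{(n-1)^{|S|-1}}\Big)\Sigma_S .
\end{align}
Moreover $\|\psi_i(j)\|^2\leq2u_{\nu_{i,n}}(h_{i,j})\leq C(1+\|h_{i,j}\|)$. By Assumption \ref{as:grid} and the independence of the $\pi_i$, the quantities $n\E\|\xi\|^2$ and $\tr\Sigma$ are bounded, and $L=O(1/n)$. If the grids are bounded, then also $\max\|a\|=O(n^{-1/2})$. Dividing $a$ and $G$ by a constant gives the normalizations required in Theorem \ref{thm:comb}, and changes $\sD_q$ by a bounded factor.

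For a unit vector $u$ we have $\|A_u\|\leq1$ and
\begin{align}\label{eq:eig}
s_k(\Sigma^{1/2}A_u\Sigma^{1/2})\geq m^{-1/2}\min_{S\in\cT}\prod_{i\in S}s_k(\Sigma_{\nu_{i,n}}).
\end{align}
The map $\phi\otimes\phi$ is continuous in trace norm and has norm $2\|x\|$ at $x$. Weak convergence and uniform integrability therefore give $\Sigma_{\nu_{i,n}}\to\Sigma_{\nu_i}$ in trace norm. The limits have infinite rank, so \eqref{eq:eig} is bounded away from zero for large $n$. Theorem \ref{thm:comb} now gives the result. \hfill$\Box$

\section{Proof of Theorem \ref{thm:main}}\label{sec:mainpf}

It remains to compare $\bm Q_n$ with $\bm Q$. We first treat a single grid in $[0,1]^d$. Let $\nu_n$ be its empirical measure, $\nu$ the uniform law, $D^*=D^*(\nu_n)$, $\cE=\cE_\nu$, and $e_n(g)=\int g\dd(\nu_n-\nu)$. Let $\varepsilon$ be $1/n$ for the Halton grid and $D^*$ otherwise.

\subsection{Integration Error}
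Let $g$ be continuous on $[0,1]^d$. For nonempty $I\subseteq[d]$, restrict $g$ to the face on which $x_i=1$ for $i\notin I$. Suppose that the increment of this restriction over every box, that is, the alternating sum of its corner values, is the integral over the box of a function $g_I\in L^1([0,1]^I)$. For smooth $g$, the function $g_I$ is the mixed derivative. Let $E_J$ denote averaging over the partition into boxes with sides $b_i^{-J}$, put $\mathsf b=b_1\cdots b_d$, and define
$$\|g\|_*=\sum_I\Big(\|g_I\|_{L^1}+\sup_{J\geq0}2^{J/2}\|g_I-E_Jg_I\|_{L^1}\Big).$$
Inclusion--exclusion gives $g(x)=g(1,\ldots,1)+\sum_I(-1)^{|I|}\int_{[x_I,1]}g_I$. This yields the Hlawka--Zaremba identity
\begin{align}\label{eq:HZ}
e_n(g)=\sum_I(-1)^{|I|}\int g_I(y)\Gamma_I(y)\dd y,\qquad\Gamma_I(y)=(\nu_n-\nu)\{x:x_I\in[0,y)\}.
\end{align}

\begin{lemma}\label{lm:regular}
The following hold:
\begin{itemize}
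\item[(a)] The functions $\cE(x,x)$, $\cE(x,y)$ and $\cE(x,y)\cE(x,z)$ of $x$ satisfy $\|\cdot\|_*\leq C$, uniformly in $y,z\in[0,1]^d$.
\item[(b)] We have $|e_n(g)|\leq D^*\|g\|_*$. If $\|g\|_*=O(1)$, then $|e_n(g)|\leq CD^*\|g\|_\infty^c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each of these functions is a mixture, of bounded total mass, of constants and functions of the form $\|x-y\|$ and $\|x-y\|\|x-z\|$. Let $g$ be of one of these two forms, and put $\rho=\min\{\|x_I-y_I\|,\|x_I-z_I\|\}$. By Leibniz's rule, the derivatives of $g$ of order $p\geq1$ in $x_I$ are $O(\rho^{1-p})$. Thus $|g_I|\leq C\rho^{1-|I|}$, which is integrable, and $|\nabla g_I|\leq C\rho^{-|I|}$. (To see that the mixed derivative represents the increments, replace $\|\cdot\|$ by $(\|\cdot\|^2+\eta^2)^{1/2}$, which obeys the same bounds, and let $\eta\to0$.) The boxes within distance $2^{-J}$ of $y_I$ or $z_I$ contribute $O(2^{-J})$ to $\|g_I-E_Jg_I\|_{L^1}$. The others contribute at most $C2^{-J}\int_{\rho\geq2^{-J}}\rho^{-|I|}\leq C(J+1)2^{-J}$.

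(b) By \eqref{eq:HZ}, $|e_n(g)|\leq D^*\sum_I\|g_I\|_{L^1}$. Now $\|E_Jg_I\|_{L^1}$ is a sum of at most $\mathsf b^J$ absolute increments of $g$. Hence $\|g_I\|_{L^1}\leq2^{-J/2}\|g\|_*+2^d\mathsf b^J\|g\|_\infty$, and it remains to optimize over $J$.
\end{proof}

The next lemma removes the logarithms for Halton points. Bounded remainder results of this type in dimension one are due to Hellekalek and Larcher \cite{HL}.

\begin{lemma}\label{lm:halton}
Let the grid be the Halton grid. Suppose $\|g\|_*<\infty$, and that for each $i$ the function $g$ takes the same values on the faces $x_i=0$ and $x_i=1$. Then $|e_n(g)|\leq C\|g\|_*/n$. Moreover, $ne_n(g)\to0$ along the sequence $n=1!,2!,3!,\ldots$
\end{lemma}

\begin{proof}
Assume $\|g\|_*\leq1$. We treat the term $I=[d]$ in \eqref{eq:HZ}; the other terms are the same with fewer bases. Let $f=g_I$. The hypothesis on the faces gives $\int f\dd y_i=0$ for each $i$.

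For $\bm j=(j_1,\ldots,j_d)$ with positive integer entries, let $I_{\bm j}(y)$ be the set of $x$ such that, for every $i$, the first $j_i-1$ base $b_i$ digits of $x_i$ and $y_i$ agree, and the $j_i$-th digit of $x_i$ is smaller than that of $y_i$. These sets partition $[0,y)$. So $n\Gamma_I=\sum_{\bm j}\Gamma_{\bm j}$, where
$$\Gamma_{\bm j}(y)=\sum_{a=1}^n\big(\bm 1\{h_a\in I_{\bm j}(y)\}-\nu(I_{\bm j}(y))\big)$$
and $\sum_{\bm j}|\Gamma_{\bm j}|\leq2n$. Let $B_{\bm j}=\prod_ib_i^{j_i}$. By the Chinese remainder theorem, any $B_{\bm j}$ consecutive Halton points put exactly one point in each box of the partition with sides $b_i^{-j_i}$. Hence $|\Gamma_{\bm j}|\leq\mathsf b$, and $\Gamma_{\bm j}=0$ when $B_{\bm j}$ divides $n$. By dominated convergence, both assertions will follow from
\begin{align}\label{eq:scale}
\Big|\int f\,\Gamma_{\bm j}\Big|\leq C2^{-cN},\qquad N=\max_ij_i .
\end{align}

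Fix an integer $M$ with $2^M\geq\mathsf b^3$. We may assume that $J_0=\lfloor N/M^d\rfloor\geq1$. The $d$ open intervals $(M^sJ_0,M^{s+1}J_0)$, $0\leq s<d$, do not contain $N$, so one of them contains no $j_i$. Thus there is $J\geq J_0$ such that $[d]$ is the union of
$$I_1=\{i:j_i\leq J\}\qquad\text{and}\qquad I_2=\{i:j_i\geq MJ\}\neq\emptyset .$$
Replacing $f$ by $\bar f=E_Jf$ changes the integral in \eqref{eq:scale} by at most $\mathsf b2^{-J/2}$, and we still have $\int\bar f\dd y_i=0$.

Let $F(x)=\int\bar f(y)\bm 1\{x\in I_{\bm j}(y)\}\dd y$, so that $\int\bar f\,\Gamma_{\bm j}=\sum_{a\leq n}F(h_a)-n\int F$. For $i\in I_2$, the function $\bar f$ is constant in $y_i$ on the range of integration. Therefore $F=F_1F_2$, where
$$F_2(x)=\prod_{i\in I_2}b_i^{-j_i}\big(b_i-1-x_i^{(j_i)}\big),$$
$x_i^{(j)}$ denotes the $j$-th digit of $x_i$, and $F_1(x)$ is the integral of $\bar f(y_{I_1},x_{I_2})$ over the values of $y_{I_1}$ allowed by $x_{I_1}$. The function $F_1$ depends only on the first $J$ digits of each coordinate, and $\|F_1\|_{L^1}\leq1$. Since $I_2\neq\emptyset$, we have $\int F_1=0$. The two factors depend on different digits, so $\int F=0$ too.

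It follows that $a\mapsto F(h_a)$ has period $B_{\bm j}$ and sums to zero over a period. So we may assume $n<B_{\bm j}$. Likewise, $a\mapsto F_1(h_a)$ has period $\mathsf b^J$ and sums to zero over a period, so its sum over any interval is at most $\mathsf b^J$ in absolute value. Finally, $|F_2|\leq\mathsf b^{J+1}/B_{\bm j}$, and $F_2(h_a)$ changes only when $a$ is a multiple of $b_i^{j_i-1}$ for some $i\in I_2$. Hence $[n]$ splits into at most $CB_{\bm j}2^{-MJ}$ intervals on which $F_2(h_a)$ is constant. Altogether,
$$\Big|\sum_{a\leq n}F(h_a)\Big|\leq C\mathsf b^{2J}2^{-MJ}\leq C2^{-J}.$$
Since $J\geq N/(2M^d)$, this proves \eqref{eq:scale}.
\end{proof}

\subsection{Comparing the Spectra}
Write
\begin{align}\label{eq:decomp}
\Sigma_{\nu_n}-\Sigma_\nu=U_n-m_n\otimes m_n,\qquad U_n=e_n(\phi_\nu\otimes\phi_\nu),\quad m_n=e_n(\phi_\nu).
\end{align}

\begin{lemma}\label{lm:det}
We have
\begin{align}\label{eq:HS}
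\|U_n\|_{\HS}^2+\|m_n\|^2\leq C(D^*)^{1+c}\leq C\varepsilon .
\end{align}
Moreover, for complex $\zeta$ with $\operatorname{Re}\zeta\leq1/(2\sqrt d)$,
$$\big|\tr\log(I-\zeta\Sigma_{\nu_n})-\tr\log(I-\zeta\Sigma_\nu)\big|\leq C|\zeta|(1+|\zeta|)^2\varepsilon .$$
\end{lemma}

\begin{proof}
We have $\|U_n\|_{\HS}^2=e_n(g)$, where $g(x)=e_n(\cE(x,\cdot)^2)$. By Lemma \ref{lm:regular}, $\|g\|_*\leq C$ and $\|g\|_\infty\leq CD^*$, and hence $|e_n(g)|\leq C(D^*)^{1+c}$. The same argument with $\cE$ in place of $\cE^2$ bounds $\|m_n\|^2$. For the Halton grid, $(D^*)^{1+c}=o(1/n)$. This proves \eqref{eq:HS}.

Every operator $V$ on the segment between $\Sigma_\nu$ and $\Sigma_{\nu_n}$ satisfies $0\preceq V\preceq\sqrt d\,I$, so $\|(I-\zeta V)^{-1}\|\leq2$. Let $\mathsf R=(I-\zeta\Sigma_\nu)^{-1}$. By Taylor's formula along the segment, \eqref{eq:decomp} and \eqref{eq:HS}, the difference of the traces is
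$$-\zeta e_n(g_\zeta)+O\big(|\zeta|(1+|\zeta|)\varepsilon\big),\qquad g_\zeta(x)=\langle\mathsf R\phi_\nu(x),\phi_\nu(x)\rangle .$$
From $\mathsf R=I+\zeta\Sigma_\nu+\zeta^2\Sigma_\nu\mathsf R\Sigma_\nu$ we get
$$g_\zeta(x)=\cE(x,x)+\zeta\int\cE(x,y)^2\dd y+\zeta^2\iint\cE(x,y)\cE(x,z)\langle\mathsf R\phi_\nu(y),\phi_\nu(z)\rangle\dd y\dd z .$$
So $\|g_\zeta\|_*\leq C(1+|\zeta|)^2$ by Lemma \ref{lm:regular}(a), and for a general grid Lemma \ref{lm:regular}(b) finishes the proof.

For the Halton grid, note that each reflection $x_i\mapsto1-x_i$ preserves $\nu$ and $\cE$. It therefore preserves $\langle\Sigma_\nu^p\phi_\nu(x),\phi_\nu(x)\rangle$ for every $p\geq0$. It also preserves $g_\zeta$, because $\mathsf R$ is a norm limit of polynomials in $\Sigma_\nu$. So Lemma \ref{lm:halton} applies to $g_\zeta$.
\end{proof}

\subsection{Completing the Proof}
Let $\varepsilon=\max_i\varepsilon_i(n)\geq1/(2n)$. If $\varepsilon$ exceeds a small constant, the theorem follows from Markov's inequality, since $\bm T_n$ has bounded moments by Lemma \ref{lm:moment}. Otherwise, \eqref{eq:decomp} and \eqref{eq:HS} show that $s_k(\Sigma_{\nu_{i,n}})\geq s_k(\Sigma_{\nu_i})/2>0$ for every $i$. By \eqref{eq:eig}, the argument of Appendix \ref{sec:gridpf} then gives $\sD_q(\bm T_n,\bm Q_n)\leq C/n$, with $C$ independent of the grids.

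Fix $S\in\cT$ and a small $c>0$, and let $\operatorname{Re}z=c$. We have
$$\log\E e^{zQ_S}=-\frac12\tr\log\Big(I-2z\bigotimes_{i\in S}\Sigma_{\nu_i}\Big),$$
and similarly for $Q_{S,n}$. Replace the factors $\Sigma_{\nu_i}$ by $\Sigma_{\nu_{i,n}}$ one at a time. At each step, apply Lemma \ref{lm:det} with $\zeta=2zs_j$ and sum over $j$, where the $s_j$ are the eigenvalues of the tensor product of the other factors. Their sum is bounded, so the two logarithms differ by $O((1+|z|)^3\varepsilon)$.

Both $Q_S$ and $Q_{S,n}$ have at least ten weights bounded below, so both transforms are $O((1+|z|)^{-5})$. Therefore
$$\big|\E e^{zQ_{S,n}}-\E e^{zQ_S}\big|\leq C\varepsilon(1+|z|)^{-2}.$$
By inversion on the line $\operatorname{Re}z=c$, the two densities are $O(e^{-cx})$ and differ by $O(\varepsilon e^{-cx})$. By independence of the coordinates, the densities of $\bm Q_n$ and $\bm Q$ on $\R_+^{\cT}$ differ by $O(\varepsilon e^{-c\sum_Sx_S})$. Hence $\sD_q(\bm Q_n,\bm Q)\leq C\varepsilon$, and the theorem follows from the triangle inequality. \hfill$\Box$

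\section{Proof of Theorem \ref{thm:lower}}\label{sec:lowerpf}

We use the following observation. If a function $\Xi$ on $\R_+^p$ satisfies
\begin{align}\label{eq:principle}
|\Xi(x)|\leq Cn^{-1}(1+|x|)^{-p-1}\qquad\text{and}\qquad\Big|\int\Xi\Big|\geq c/n,
\end{align}
then $\sup|\Xi|\geq c'/n$. Indeed, the region $|x|>R$ contributes only $O(1/(nR))$ to the integral, and $R$ can be taken to be a large constant. Write $T_{12}$ for $T_{\{1,2\}}$, and so on. By \eqref{eq:covW},
\begin{align}\label{eq:mean}
\E T_{12}=\frac n{n-1}\,\tau_{\nu_{1,n}}\tau_{\nu_{2,n}} .
\end{align}

\emph{Proof of (1).} Take $\Xi(x)=\P(T_{12}>x)-\P(Q_{12,n}>x)$. The first condition in \eqref{eq:principle} follows from Theorem \ref{thm:grid}. The second holds because $\int\Xi=\tau_{\nu_{1,n}}\tau_{\nu_{2,n}}/(n-1)$ and $\tau_{\nu_{i,n}}\to\tau_{\nu_i}>0$.

\smallskip
\emph{Proof of (2).} Take $\Xi(x)=\P(T_{12}>x)-\P(Q_{12}>x)$. The first condition follows from Theorem \ref{thm:main}. For the classical grid, $\tau_{\nu_n}=(1-n^{-2})/3$ and $\tau_\nu=1/3$. For the Halton grid, taking traces in \eqref{eq:decomp} gives
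$$\tau_{\nu_n}-\tau_\nu=e_n\big(x\mapsto\cE(x,x)\big)-\|m_n\|^2 .$$
This is $o(1/n)$ along the factorials, by Lemma \ref{lm:halton} and \eqref{eq:HS}. Along that sequence, \eqref{eq:mean} therefore gives $n\int\Xi\to\tau_{\nu_1}\tau_{\nu_2}>0$.

\smallskip
\emph{Proof of (3).} Take
$$\Xi(x)=\P(T_{12}>x_1,T_{13}>x_2,T_{23}>x_3)-\P(T_{12}>x_1)\P(T_{13}>x_2)\P(T_{23}>x_3).$$
If $\bm Y$ has independent coordinates, then $\sup|\Xi|\leq4\sD_0(\bm T_n,\bm Y)$. So it suffices to check \eqref{eq:principle}. The first condition follows by comparing both terms with the same probability for $\bm Q_n$, using Theorem \ref{thm:grid} with $q=4$.

The variable $T_{ij}$ is a function of $\pi_i\circ\pi_j^{-1}$, so $T_{12},T_{13},T_{23}$ are pairwise independent. Hence $\int\Xi$ is the mean of the product of the three centered variables. Let $K_i$ be the matrix $(\cE_{\nu_{i,n}}(h_{i,\pi_i(j)},h_{i,\pi_i(j')}))_{j,j'}$. It lies in the space $\mathcal U$ of symmetric matrices with zero row sums, which we equip with the Frobenius inner product. The matrix $\E K_i$ is the projection of $K_i$ onto the matrices fixed by all permutations. So $T_{ij}-\E T_{ij}=n^{-1}\langle K_i-\E K_i,K_j-\E K_j\rangle$, and
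$$\int\Xi=n^{-3}\tr(\mathcal C_1\mathcal C_2\mathcal C_3),$$
where $\mathcal C_i$ is the covariance operator of $K_i$ on $\mathcal U$.

Through its off-diagonal entries, $\mathcal U$ is the permutation representation on unordered pairs. For $n\geq4$ this is a sum of three inequivalent absolutely irreducible representations, of dimensions $1$, $n-1$ and $n(n-3)/2$. The last is the space $\mathcal V$ of matrices in $\mathcal U$ with zero diagonal. By Schur's lemma, each $\mathcal C_i$ acts on each summand as a non-negative scalar. On $\mathcal V$ this scalar is $\|\Pi K_i\|^2/\dim\mathcal V$, where $\Pi$ is the projection onto $\mathcal V$. Thus
$$\int\Xi\geq n^{-3}(\dim\mathcal V)^{-2}\prod_{i=1}^3\|\Pi K_i\|^2 .$$

The orthogonal complement of $\mathcal V$ in $\mathcal U$ consists of the matrices $\mathsf J\operatorname{diag}(z)\mathsf J$, where $\mathsf J$ is the centering matrix. Such a matrix has squared norm at least $(1-2/n)|z|^2$. Its inner product with $K_i$ is $\sum_j(K_i)_{jj}z_j=O(\sqrt n|z|)$. Hence $\|K_i-\Pi K_i\|^2=O(n)$, while $\|K_i\|^2=n^2\|\Sigma_{\nu_{i,n}}\|_{\HS}^2$. We conclude that
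$$\liminf_{n\to\infty}\ n\int\Xi\geq4\prod_{i=1}^3\|\Sigma_{\nu_i}\|_{\HS}^2>0,$$
which is the second condition in \eqref{eq:principle}. \hfill$\Box$

\end{document}
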